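\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}
\usepackage{microtype}

\newcommand{\REV}[1]{\ensuremath{\overline{#1}}}
\newcommand{\ST}{\ensuremath{\mathsf{ST}}}
\newcommand{\SA}{\ensuremath{\mathsf{SA}}}
\newcommand{\ISA}{\ensuremath{\mathsf{ISA}}}
\newcommand{\LCP}{\ensuremath{\mathsf{LCP}}}
\newcommand{\PLCP}{\ensuremath{\mathsf{PLCP}}}
\newcommand{\CDAWG}{\ensuremath{\mathsf{CDAWG}}}
\newcommand{\SP}[1]{\mathtt{sp}(#1)}
\newcommand{\EP}[1]{\mathtt{ep}(#1)}
\newcommand{\len}{\mathtt{len}}
\newcommand{\off}{\mathtt{off}}
\newcommand{\TG}{\mathcal{T}(G)}
\newcommand{\PT}{\mathcal{P}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}

\title{Representing the suffix tree with a spanning tree of the CDAWG}
\author{Claude}
\date{Autonomous unpublished manuscript}

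\begin{document}

\maketitle

\begin{abstract}
Given a string $T$ of length $n$ whose compact directed acyclic word graph (CDAWG) has $e_T$ arcs, Belazzougui and Cunial showed how to represent the suffix tree of $T$ in space proportional to the CDAWG, with logarithmic-time lowest common ancestor queries, ancestor queries, and access to the suffix array, its inverse, the LCP array and the text. We give a short proof of their theorem with all of its bounds, including those for ranges and for packed substrings. Every node of the CDAWG keeps the incoming arc that carries the most paths from the source. A path can then use at most $1+\log n$ of the remaining arcs, and a single hash table finds all of them in $O(\log n)$ time. The proof needs no decomposition into heavy or centroid paths, no biased search trees, and no balancing of grammars.
\end{abstract}

\section{Introduction}

Given a highly repetitive string $T$ of length $n$, many subtrees of its suffix tree are identical, and merging them yields the CDAWG of $T$, whose number of arcs $e_T$ can be far smaller than $n$. Belazzougui, Cunial, Gagie, Prezza and Raffinot \cite{composite} used the CDAWG to support the local operations of Table~\ref{tab:old}. Belazzougui and Cunial \cite{BC} then added the operations of Table~\ref{tab:new} within the same space. The difficulty in the latter is to reach the $i$-th leaf in $O(\log n)$ time, with a constant number of words per arc, when the graph is deep.

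The proof in \cite{BC} makes the graph binary and decomposes the suffix tree into heavy paths. These paths overlap in the CDAWG, and searching them requires the biased weighted ancestor structure of Bille et al.\ \cite{bille}. Packed extraction requires a further structure \cite{BCPT}. The shortest route that we know from later work is the symmetric centroid decomposition of Ganardi, Je\.z and Lohrey \cite{GJL}, which cuts a DAG into disjoint paths. One then equips each path with a biased search tree, as in \cite{LZBE}, or with a biased grammar for its prefixes and suffixes, as in \cite{GJL}. The second option gives balanced grammars, which can be applied to differentially encoded arrays in the manner of \cite{GNP}. Recent work on random access \cite{incongruity,DK} builds on the stronger balancing theorem of Ganardi \cite{contracting}.

In this paper we leave the graph unbalanced and do not cut it into paths. We prune the tree that it generates, so that each node of the graph is expanded just once, and we choose the copy to expand by a local rule. The leaves of the pruned tree form a single partition of $[1..n]$ into intervals. A query visits $O(\log n)$ of these intervals (Lemma~\ref{lem:height}) in order of nonincreasing length, so a hash table indexed by length and position finds them all with $O(\log n)$ probes (Lemma~\ref{lem:trace}). Ancestor queries become one binary search in the pruned tree, and range queries become a depth-first traversal. The only data structures that we quote for Table~\ref{tab:new} are static hashing and level ancestors.

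Our approach has several precedents. Parsing a string by the leaves of a pruned parse tree is due to Rytter \cite{rytter}, who expands leftmost copies. The number of paths from the source, and its doubling, are one half of the analysis of the symmetric centroid decomposition \cite[Lemma 2.1]{GJL}. Searches in one global partition, with costs that telescope, appear in Shibata et al.\ \cite{LZBE} and in Cicalese et al.\ \cite{incongruity}, who both use biased trees. The latter prove a stronger and more general bound than our Lemma~\ref{lem:trace}, in terms of the height of the parse; we substitute the familiar device of hashing intervals to a grid of their own scale. Storing short strings explicitly and skipping chains that shed few characters, as in Lemma~\ref{lem:packed}, follows \cite{BCPT}. What we have not found in earlier work is that \emph{the choice of the expanded copies is by itself enough to make the height logarithmic}. In \cite{heightbounded,incongruity} that guarantee comes from a balanced grammar, and in \cite{LZBE} deep chains are crossed with the symmetric centroid decomposition.

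\begin{table}[t]
\centering
\resizebox{\columnwidth}{!}{%
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $\mathtt{leftmostLeaf}$ & $\mathtt{selectLeaf}$, $\mathtt{lca}$ & $\SA[i..j]$ & $T[i..j]$ & $\mathtt{depth}$ \\
 & $\mathtt{rightmostLeaf}$ & $\SA[i]$, $\ISA[i]$, $\LCP[i]$ & $\ISA[i..j]$ & & $\mathtt{ancestor}$ \\
 & & $\PLCP[i]$, $T[i]$ & $\LCP[i..j]$ & & $\mathtt{strAncestor}$ \\
\hline
1 & $O(1)$ & $O(\log n)$ & $O(\log n+j-i)$ & $O(\log n+\frac{j-i}{\log_{\sigma}n})$ & $O(\log n)$ \\
\hline
2 & $O(1)$ & $O(\log n)$ & $O(\log n+j-i)$ & $O(\log n+\frac{j-i}{\log_{\sigma}n})$ & $O(\log n)^{\dagger}$ \\
\hline
\end{tabular}}
\caption{Worst-case times of the operations added in \cite{BC}, for each of the two representations. The entry marked $\dagger$ is blank in \cite{BC}.}
\label{tab:new}
\end{table}

\begin{table}[t]
\centering
\resizebox{\columnwidth}{!}{%
\begin{tabular}{|c|c|c|c|c|c|c|}
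\hline
 & Words & $\mathtt{stringDepth}$, $\mathtt{locateLeaf}$ & $\mathtt{isAncestor}$ & $\mathtt{parent}$ & $\mathtt{suffixLink}$ & $\mathtt{weinerLink}$ \\
 & & $\mathtt{nLeaves}$, $\mathtt{height}$ & $\mathtt{leafRank}$ & $\mathtt{nextSibling}$ & & \\
 & & $\mathtt{firstChild}$, $\mathtt{child}$ & & & & \\
\hline
1 & $O(e_T+e_{\REV{T}})$ & $O(1)$ & $O(1)$ & $O(\log\log n)$ & $O(\log\log n)$ & $O(\log\log n)$ \\
\hline
2 & $O(e_T)$ & $O(1)$ & & $O(\log\log n)$ & $O(1)$ & \\
\hline
\end{tabular}}
\caption{Space of the two representations, and worst-case times of the operations inherited from \cite{composite}.}
\label{tab:old}
\end{table}

\section{Preliminaries}

The model is the RAM with words of at least $\log n$ bits, in which a character fits in a word. Logarithms are binary unless a base is shown. We use two standard structures, each taking $O(s)$ words and answering in worst-case constant time: a static dictionary on $s$ keys of $O(1)$ words \cite{FKS}, and a \emph{level ancestor} structure on a tree with $s$ nodes, which returns the ancestor of a given node at a given depth \cite{levelancestor}.

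\subsection{Graphs}

A \emph{DAG} $G$ has one source and one sink, may have parallel arcs, and has an order on the arcs that leave each node. Arcs carry integer weights of $O(1)$ words. We call $G$ \emph{branching} if at least two arcs leave every node other than the sink.

The nodes of the tree $\TG$ are the paths of $G$ that start at the source. The root is the empty path, and the children of a path are its extensions by one arc, in order. The \emph{class} of a node $z$ of $\TG$ is the node of $G$ at which $z$ ends, and its \emph{weight} is the sum of the weights of its arcs. We number the leaves from left to right, starting from one. The leaves below $z$ form an interval $[\SP{z}..\EP{z}]$, whose size we denote by $|z|$. The \emph{record} of $z$ is the vector
\[
\rho(z)=\bigl(\SP{z},\ \EP{z},\ \mathrm{depth}(z),\ \mathrm{weight}(z)\bigr).
\]
Two nodes $z,z'$ of the same class $v$ have identical subtrees. Hence, for every path $R$ of $G$ that starts at $v$,
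\begin{equation}\label{eq:shift}
\rho(zR)=\rho(z'R)+\rho(z)-\rho(z').
\end{equation}

\subsection{Strings}

Let $T\in[1..\sigma]^{n-1}\#$, with $n,\sigma\geq 2$ and $\#=0$. We write $\REV{T}$ for the reverse of $T[1..n-1]$ followed by $\#$, and $\ST_T$ for the suffix tree of $T$. The $i$-th leaf of $\ST_T$ spells $T[\SA[i]..n]$, and $\ISA$ is the inverse of $\SA$. For $i\geq 2$, $\LCP[i]$ is the string depth of the lowest common ancestor of leaves $i-1$ and $i$. We set $\LCP[1]=0$ and $\PLCP[i]=\LCP[\ISA[i]]$.

Operation $\mathtt{selectLeaf}(i)$ returns leaf $i$, and $\mathtt{lca}(i,j)$ returns the lowest common ancestor of leaves $i$ and $j$. Operations $\mathtt{ancestor}(z,d)$ and $\mathtt{strAncestor}(z,d)$ return the highest ancestor of $z$ whose depth, respectively string depth, is at least $d$. Operations $\mathtt{locateLeaf}$ and $\mathtt{leafRank}$ return the text position and the number of a leaf. If $z$ has label $W$, then $\mathtt{weinerLink}(z,a)$ returns the highest node whose label starts with $aW$, if there is one. The other operations have their usual meanings.

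\subsection{CDAWG}

The DAG $\CDAWG_T$ is obtained by merging the nodes of $\ST_T$ whose labels have the same set of ending positions in $T$. It is branching, it has $e_T$ arcs, and $\mathcal{T}(\CDAWG_T)=\ST_T$. We need the following classical description of its classes.

\begin{property}[\cite{blumer}]\label{prop:class}
The labels of the nodes of class $v$ are suffixes of the longest one, and their lengths form an interval $I(v)$, which is $\{0\}$ for the source and $[1..n]$ for the sink. If $v$ is not the sink, the longest label is a (possibly empty) maximal repeat of $T$. The maximal repeats have $O(e_{\REV{T}})$ one-character left extensions in total.
\end{property}

For an arc $\gamma=(u,v)$, let $\len(\gamma)\geq 1$ be the length of its label. Let $\off(\gamma)=\SP{z\gamma}-\SP{z}$ for a node $z$ of class $u$; by \eqref{eq:shift}, this does not depend on $z$. Every nonempty path has exactly one last arc, so, for every $v$ other than the source,
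\begin{equation}\label{eq:partition}
\text{the intervals } I(u)+\len(\gamma), \text{ over all arcs } \gamma=(u,v), \text{ partition } I(v).
\end{equation}

The reversed CDAWG, introduced in \cite{BC}, is the DAG $\REV{\CDAWG}_T$ obtained by reversing all arcs, and by ordering the arcs that now leave $v$ by decreasing value of the intervals in \eqref{eq:partition}. By induction in topological order, the paths from any node to the new sink are then ordered by decreasing total $\len$. Applying this to the new source gives:

\begin{property}\label{prop:reverse}
The $i$-th leaf of $\mathcal{T}(\REV{\CDAWG}_T)$ is the reverse of the path of $\CDAWG_T$ that spells $T[i..n]$.
\end{property}

\subsection{The base representation of the suffix tree}\label{sec:base}

Table~\ref{tab:old} is due to \cite{composite}. We recall why it holds; apart from the identifiers, nothing in this subsection is used for Table~\ref{tab:new}. Representation~2 identifies a node $z$ of $\ST_T$ by $(v,d)$, its class and string depth. Representation~1 uses $(v,d,\SP{z},\EP{z})$.

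Operations $\mathtt{nLeaves}$ and $\mathtt{height}$ depend only on $v$ and are tabulated, while $\mathtt{stringDepth}$, $\mathtt{locateLeaf}$, $\mathtt{isAncestor}$ and $\mathtt{leafRank}$ are read from the identifiers. Following an arc $\gamma$ adds $\len(\gamma)$ to $d$ and $\off(\gamma)$ to $\mathtt{sp}$, and $\mathtt{ep}$ is always recovered from $\mathtt{sp}$ and $\mathtt{nLeaves}$. A dictionary of the arcs, keyed by origin and first character, thus gives $\mathtt{child}$, and a pointer gives $\mathtt{firstChild}$. The last arc of $z$ is found by locating $d$ in partition \eqref{eq:partition}, with a linear-space predecessor structure that answers in $O(\log\log n)$ time \cite{willard}. This gives $\mathtt{parent}$ and $\mathtt{nextSibling}$. The suffix link of $z$ is $(v,d-1)$ if $d-1\in I(v)$, and otherwise it is a node that we store at $v$.

Representation~1 also keeps the run-length encoded Burrows--Wheeler transform. It takes $O(e_T)$ words, and in $O(\log\log n)$ time it performs a backward search step or evaluates $\psi(i)=\ISA[\SA[i]+1]$ \cite[Section 2]{composite}. If $d-1\in I(v)$, the interval of the suffix link starts at $\psi(\SP{z})$. If $d+1\in I(v)$, the label of $z$ is always preceded by the same character, so its only Weiner link leads to $(v,d+1)$; backward search checks the character and gives the interval. The remaining Weiner links leave the longest label of a class. There are $O(e_{\REV{T}})$ of them, and we store them in a dictionary.

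\section{Additional suffix tree operations}

Throughout this section, $G$ is a branching DAG with $m$ arcs such that $\TG$ has $N\leq 2n$ leaves, and $A[i]$ is the weight of leaf $i$. Each lemma uses a data structure of $O(m)$ words. We return to the CDAWG in Theorem~\ref{thm:main}.

\begin{definition}[Primary arc]
Let $c(v)$ be the number of paths from the source of $G$ to $v$. For every node $v$ other than the source and the sink, choose one incoming arc $(u,v)$ with largest $c(u)$, and call it \emph{primary}. All other arcs, including all arcs into the sink, are \emph{secondary}.
\end{definition}

\begin{lemma}\label{lem:height}
Every path of $G$ has at most $1+\log N$ secondary arcs.
\end{lemma}
\begin{proof}
If $v$ is not the source, $c(v)$ is the sum of $c(u)$ over all arcs $(u,v)$. Thus $c$ never decreases along a path, and it lies between $1$ and $N$. If $(u,v)$ is secondary and $v$ is not the sink, the primary arc into $v$ contributes another term that is at least $c(u)$, so $c(v)\geq 2c(u)$. At most one arc of the path enters the sink.
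\end{proof}

Every node $v$ other than the sink is reached from the source by exactly one path of primary arcs, which is a node of $\TG$ that we denote by $\hat v$.

\begin{definition}[Phrase, skeleton]
A \emph{phrase} is a node of $\TG$ whose last arc is its only secondary arc. The \emph{skeleton} is the subtree of $\TG$ formed by the phrases and their ancestors.
\end{definition}

The skeleton consists of the root and of one node $\hat u\gamma$ for each arc $\gamma$ leaving a node $u$, so it has $m+1$ nodes. Every leaf of $\TG$ has a first secondary arc, so the intervals of the phrases partition $[1..N]$. The phrases below any $\hat v$ are consecutive, and there are at least two of them because $G$ is branching. We store the skeleton with the class and record of every node, the list of phrases from left to right, and, for every $v$ other than the sink, pointers to $\hat v$ and to the first and last phrase below $\hat v$.

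Let $z$ be an internal node of $\TG$ of class $v$, and let $y=\hat vR$ be a node of the skeleton. We call $zR$ the \emph{image of $y$ under $z$}. It has the same class as $y$, and by \eqref{eq:shift} its record is
\[
\rho(y)+\rho(z)-\rho(\hat v),
\]
which we can compute in constant time from $\rho(z)$.

Finally, let $\PT$ be the ordered tree obtained from $\TG$ by keeping only the root and the nodes whose last arc is secondary, attaching each to its nearest kept ancestor. We do not store $\PT$. It has the same leaves as $\TG$, and its height is at most $1+\log N$ by Lemma~\ref{lem:height}. The children in $\PT$ of an internal node $z$ of class $v$ are the nodes $zR$ such that the last arc of $R$ is its only secondary arc. In other words, \emph{they are the images under $z$ of the phrases below $\hat v$}. We handle a node of $\PT$ other than the root by its record and by the phrase of which it is an image.

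\begin{lemma}\label{lem:trace}
Given $i$, the path $z_0,\dots,z_h$ from the root of $\PT$ to leaf $i$ can be computed in $O(\log N)$ time. In particular, so can $A[i]$.
\end{lemma}
\begin{proof}
Say that a phrase $p$ has \emph{level} $k=\lfloor\log|p|\rfloor$. In one dictionary, list every phrase $p$ under the keys $(k,\lfloor x/2^k\rfloor)$, where $k$ is its level and $x$ ranges over its interval. A phrase has at most three keys, since $|p|<2^{k+1}$. A key lists at most two phrases, since three disjoint intervals of size at least $2^k$ cannot all meet an interval of size $2^k$. So the dictionary takes $O(m)$ words. Given $x$ and $k$, one probe returns the phrase that contains $x$ if its level is $k$, and fails otherwise.

If $z_t$ is internal and has class $v$, then $z_{t+1}$ is the image under $z_t$ of the phrase that contains
\[
x=i-\SP{z_t}+\SP{\hat v}.
\]
That phrase has size $|z_{t+1}|$, and $|z_0|\geq|z_1|\geq\cdots$, so the levels of the phrases that we need never increase. Start from the root with $k=\lfloor\log N\rfloor$, and probe the current $x$ at level $k$. On success move from $z_t$ to $z_{t+1}$, and on failure decrement $k$. The counter never drops below the level of the phrase being sought. There are thus $h\leq 1+\log N$ successes and at most $\log N$ failures.
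\end{proof}

We call $z_0,\dots,z_h$ the \emph{trace} of $i$. The remaining queries start from one or two traces.

\begin{lemma}\label{lem:search}
Given $i$, and a constant-time test on records that is false on a prefix of the path from the root of $\TG$ to leaf $i$ and true on the rest, we can find in $O(\log N)$ time the class and record of the last node on which it is false and of the first on which it is true, whenever they exist.
\end{lemma}
\begin{proof}
Compute the trace of $i$. If the test is true on the root or false on the leaf, we are done. Otherwise, scan the trace for the $t$ such that the test is false on $z_t$ and true on $z_{t+1}$. The path of $\TG$ between these two nodes is the image under $z_t$ of a path of the skeleton that ends at a known phrase. A level ancestor structure on the skeleton gives constant-time access to any of its at most $N$ nodes, and we finish by binary search.
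\end{proof}

\begin{lemma}\label{lem:range}
Given $i\leq j$, we can report $A[i..j]$ in $O(\log N+j-i)$ time.
\end{lemma}
\begin{proof}
Call \emph{run} a sequence of consecutive siblings of $\PT$. A run is the image of a sequence of consecutive phrases, so it is specified by its parent and by its first and last phrase. The leaves strictly between $i$ and $j$ are those below the nodes that hang between the traces of $i$ and $j$, and these nodes form at most two runs at each depth. Together with leaves $i$ and $j$ themselves, this splits $[i..j]$ into $O(\log N)$ runs, which we read off the two traces from left to right in $O(\log N)$ time.

Traverse the subtrees of $\PT$ rooted in each run depth-first, and report the weights of the leaves. Each step takes constant time. Every internal node of $\PT$ has at least two children, so these subtrees have $O(j-i+1)$ nodes in total.
\end{proof}

\begin{lemma}\label{lem:packed}
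Suppose that the weights of the arcs into the sink are characters, that all other weights are zero, and that $b\geq 1$ characters fit in $O(1)$ words. Given $i\leq j$, we can report the string $A[i..j]$, packed, in $O(\log N+(j-i)/b)$ time.
\end{lemma}
\begin{proof}
Let $S(z)=A[\SP{z}..\EP{z}]$. Now $S(z)$ is determined by the last arc of $z$, so a phrase and its images spell the same string. Split $[i..j]$ into $O(\log N)$ runs as in Lemma~\ref{lem:range}, and regard each run as a sequence of consecutive phrases to be written out.

A phrase $p$ is \emph{long} if $|p|\geq 2b$, and \emph{short} otherwise. We store the strings of all short phrases, from left to right, in one packed array of $O(m)$ words. Each phrase keeps the total size of the short phrases before it, and a pointer to the next long phrase. Thus, within a run, a maximal group of short phrases with $L$ characters is found and copied in $O(1+L/b)$ time.

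For a long phrase $p$, let $z$ be a deepest node with $|z|>|p|-b$ in the subtree of $\PT$ rooted at $p$. Then $z$ is internal, its children have size at most $|p|-b$, and $S(p)=\alpha S(z)\beta$ with $|\alpha\beta|<b$. We store at $p$ the strings $\alpha$ and $\beta$, and the first and last phrase of the run of children of $z$. To \emph{expand} $p$, we write $\alpha$, then this run recursively, then $\beta$.

By induction on $|p|$, writing $p$ takes at most $|p|/b-1$ expansions, its own included. Indeed, if its run contains $k$ long phrases, their number is at most
\[
1\quad(k=0),\qquad 1+\frac{|p|-b}{b}-1\quad(k=1),\qquad 1+\frac{|p|}{b}-k\quad(k\geq 2).
\]
So the query makes at most $(j-i+1)/b$ expansions. Each of them adds one run, and a run with $k$ long phrases has at most $k+1$ groups. We therefore copy $O(\log N+(j-i)/b)$ groups, with at most $j-i+1$ characters in total, and the bound follows.
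\end{proof}

It remains to choose the DAGs and their weights.

\begin{theorem}[{\cite[Theorem 1]{BC}}]\label{thm:main}
For every string $T\in[1..\sigma]^{n-1}\#$, the suffix tree $\ST_T$ has two representations, of $O(e_T+e_{\REV{T}})$ and $O(e_T)$ words respectively, that support the operations of Tables~\ref{tab:new} and~\ref{tab:old} within the worst-case times listed in rows 1 and 2.
\end{theorem}
\begin{proof}
Take the representations of Section~\ref{sec:base}. We keep their identifiers, and add the structures of the lemmas for four branching DAGs, each with $O(e_T)$ arcs and at most $2n$ source-to-sink paths.

\emph{Suffix array and tree operations.} Let $G$ be $\CDAWG_T$ with weights $\len$. The weight of a node is its string depth, so its class and record give its identifier. Moreover $A[i]=n+1-\SA[i]$. Lemmas~\ref{lem:trace} and~\ref{lem:range} thus give $\mathtt{selectLeaf}(i)$, $\SA[i]$ and $\SA[i..j]$.

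For $i\leq j$, $\mathtt{lca}(i,j)$ is the last node on the path to leaf $i$ that fails the test $\mathtt{ep}<j$. On the path to leaf $\SP{z}$, node $z$ is the first whose weight is at least $\mathtt{stringDepth}(z)$, and its record contains $\mathtt{depth}(z)$. On the same path, $\mathtt{ancestor}(z,d)$ and $\mathtt{strAncestor}(z,d)$ are the first nodes whose depth, respectively weight, is at least $d$; there is no answer if $d$ exceeds the corresponding value of $z$. All these queries are instances of Lemma~\ref{lem:search}.

At every node $v$ of the CDAWG we store the total $\len$ of the leftmost path from $v$ to the sink. Adding it to the string depth of a node $z$ of class $v$ gives the string depth $s$ of the leftmost leaf of $z$. This leaf has the sink as its class and $\SP{z}$ as its number, so $\mathtt{leftmostLeaf}$ takes constant time in both representations, and symmetrically so does $\mathtt{rightmostLeaf}$. In Representation~2, the three queries above that need $\SP{z}$ compute it as $\ISA[n+1-s]$.

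\emph{LCP array.} Take $\CDAWG_T$ with weights $\len$ again, and between every two consecutive arcs that leave a node, insert an arc of weight zero to the sink. This inserts exactly one new leaf between every two consecutive leaves of $\ST_T$, as a child of their lowest common ancestor. Hence $A[2i-2]=\LCP[i]$ for $i\in[2..n]$, and Lemmas~\ref{lem:trace} and~\ref{lem:range} give $\LCP[i]$ and $\LCP[i..j]$.

\emph{Inverse suffix array and text.} Take $\REV{\CDAWG}_T$ with two weightings. With weights $\off$, Property~\ref{prop:reverse} gives $A[i]=\ISA[i]-1$. In the second weighting, an arc that leaves the source of $\CDAWG_T$ weighs the first character of its label, and every other arc weighs zero, so that $A=T$. To make these two DAGs branching, repeatedly remove a node with only one outgoing arc $\gamma$: redirect its incoming arcs to the end of $\gamma$, and add the weight of $\gamma$ to theirs. The source is never removed, since one of its arcs accounts for the suffix $\#$ alone and $n\geq 2$. This preserves $A$, and in the second weighting it keeps all nonzero weights on arcs into the sink. Lemmas~\ref{lem:trace} and~\ref{lem:range} now give $\ISA[i]$, $\ISA[i..j]$ and $T[i]$, and therefore also $\PLCP[i]=\LCP[\ISA[i]]$. Lemma~\ref{lem:packed}, with $b=\lceil\log_\sigma n\rceil$, gives $T[i..j]$.
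\end{proof}

\begin{corollary}[{\cite[Corollary 1]{BC}}]
The arrays $\SA$, $\ISA$, $\LCP$, $\PLCP$ and $T$ can be stored together in $O(e_T)$ words so that any entry is returned in $O(\log n)$ time.
\end{corollary}

\section{Extensions and conclusion}

Lemmas~\ref{lem:height}--\ref{lem:packed} use no property of the CDAWG. A grammar of size $g$ without empty rules that generates a single string of length $n$ is a DAG with $g$ arcs, in which each occurrence of a terminal is an arc to the sink. After unary rules are removed, the lemmas give $O(g)$ words and $O(\log n+\ell/\log_\sigma n)$ time to extract $\ell$ consecutive characters, which are the bounds of \cite{bille,BCPT}. The phrases form a bidirectional parse of size at most $g$ in which every character is reached after at most $\log n$ copies.

The choice of primary arcs matters. Consider the grammar $S\to X_1X_2\cdots X_k$, with $X_1\to aa$ and $X_t\to X_{t-1}a$ for $t>1$. Expanding leftmost copies leaves a path with $k=\Theta(\sqrt n)$ secondary arcs, whereas our rule leaves at most two on every path.

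Unlike \cite{GJL}, our argument does not produce a balanced grammar, and Lemma~\ref{lem:trace} relies on hashing, as the base representation already does. It also does not improve the query times of \cite{BC}. Whether $o(\log n)$ access time is possible in $O(e_T)$ words is a question raised in \cite{BC}, and the analogous question for grammars is listed as open in \cite{DK}.

\end{document}
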